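\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Op}{\mathrm{Op}^w_\hbar}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Variational reduction to a magnetic edge]{A variational reduction\\ to an attractive magnetic edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

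\begin{document}

\begin{abstract}
A planar magnetic field with two values of opposite signs, separated by a smooth closed curve, binds states to that curve. Fournais, Helffer, Kachmar and Raymond described their semiclassical energies, up to $o(h^2)$, by an effective operator on the curve. A short proof of their theorem is given, with remainder $\OO(h^{5/2})$ in the whole energy window. It rests on Fourier series and the min-max principle, and requires no localization of eigenfunctions and no pseudodifferential calculus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General framework}
Let $\Gamma\subset\R^2$ be a smooth simple closed curve of length $2L$, with interior $\Omega_1$ and exterior $\Omega_2$. Its curvature $k$ is regarded as a function of the arc length $s\in\T=\R/2L\Z$. This article concerns the operator
\[
\mathcal P_h^a=(-ih\nabla+\mathbf A)^2\ \text{ in }L^2(\R^2)\,,\qquad
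\operatorname{curl}\mathbf A=\mathbf 1_{\Omega_1}+a\mathbf 1_{\Omega_2}\,,
\]
defined by its quadratic form, where $\mathbf A\in H^1_{\rm loc}(\R^2;\R^2)$ and $h>0$ is small. We fix $a_0\in(-1,0)$ and let $a$ vary in $[-1,a_0]$. We also fix an energy $E>0$ smaller than $|a|$ for all these $a$, that is, $E<|a_0|$. The problem is to describe the spectrum in $[0,Eh]$.

We write $\hbar=h^{1/2}$ and $D=-i\partial$. The $n$-th min-max value of a semibounded operator is denoted by $\lambda_n(\cdot)$. When it lies below the essential spectrum, it is the $n$-th eigenvalue counted with multiplicity.

\subsection{Earlier results, motivation, and heuristics}

\subsubsection{Known results}
The straight edge was studied in \cite{HPRS16,AK20}, and the effect of curvature on the lowest eigenvalues, for $a>-1$, in \cite{AK20,AHK}. Fournais, Helffer, Kachmar and Raymond \cite{FHKR} then reduced the problem to an operator on $\Gamma$, uniformly in $a$.\footnote{Statement numbers and comments refer to the arXiv version of \cite{FHKR} of July 2022.} They first combine a rough eigenvalue count, Agmon estimates and a microlocalization of the eigenfunctions to replace $\mathcal P^a_h$ by a pseudodifferential operator with operator-valued symbol. They then build a parametrix for a Grushin problem.

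The closest later works treat other models. Fahs, Le Treust, Raymond and V\~u Ng\d{o}c \cite{FLRV} describe the Robin Laplacian between Landau levels modulo $\OO(h^2)$, again through a Grushin problem. Benedetto \cite{Ben} uses superadiabatic projectors to treat, to all orders, a field vanishing on a curve. Both rely on localization of eigenfunctions and on operator-valued symbols.

\subsubsection{Motivation and strategy}
Our aim is to show that the theorem of \cite{FHKR} needs none of these tools. We apply the Rayleigh--Ritz method to one explicit space, spanned by tangential Fourier modes multiplied by the transverse ground state and its first curvature correction. Three observations make this sufficient.
\begin{enumerate}[\rm i)]
\item In area-preserving tubular coordinates, the measure and the magnetic potential are exactly those of the straight edge. One cutoff, independent of $h$, then shows that all states orthogonal to the trial space have energy well above $Eh$.
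\item Given this gap, the error of the method is quadratic in the residual. A first-order correction of the states therefore gives the second-order correction of the energies.
\item The transverse profiles are real, so the terms containing $k'$ drop out of the Ritz matrix at the relevant order. What is left is the matrix of a Weyl operator.
\end{enumerate}

\subsubsection{Origin of the ingredients}
Quadratic residual bounds are classical in matrix analysis \cite{St,Ma}, as is the small influence of a coupling through distant diagonal blocks \cite{Na}. Proposition~\ref{prop.Ritz} is a variant of these facts. Projections on transverse ground states, with or without correction, are used for low-lying magnetic eigenvalues in \cite{FH06,BHR16}, and a curvature corrector at the band minimum appears in \cite{AK20}. Straightening the magnetic two-form is familiar for non-vanishing fields, see for instance \cite{HK}. Variational proofs of the leading-order count of Neumann edge states go back to \cite{F07}. The contribution here is to combine these ideas so that they reach all the eigenvalues of the window at the required precision.

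\subsection{The band functions}
Let $b_a=\mathbf 1_{\R_+}+a\mathbf 1_{\R_-}$ and $\mathfrak p=\sigma-b_a(t)t$, for $\sigma\in\R$. The fibers of the straight edge are the self-adjoint operators
\[
\mathfrak h=\mathfrak h_a[\sigma]=-\partial_t^2+\mathfrak p^2\quad\text{on}\quad B^2(\R)=\{w\in H^2(\R):t^2w\in L^2(\R)\}\,.
\]
They have compact resolvent. The lowest eigenvalue $\mu_a(\sigma)>0$ is simple, and $u=u_\sigma$ denotes its positive normalized eigenfunction. Curvature will perturb $\mathfrak h$ by $\hbar k\mathfrak n_1+\hbar^2k^2\mathfrak n_2$, where
\[
\mathfrak n_1=2\partial_t\,t\,\partial_t+2t\mathfrak p^2\,,\qquad \mathfrak n_2=4t^2\mathfrak p^2\,.
\]
Following Rayleigh--Schr\"odinger theory, we define a corrector $v=v_\sigma\perp u_\sigma$ and two coefficients $\nu_1(\sigma)$, $\nu_2(\sigma)$, all depending on $a$, by
\begin{equation}\label{eq.RS}
\nu_1=\langle\mathfrak n_1u,u\rangle\,,\qquad
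(\mathfrak h-\mu_a)v=(\nu_1-\mathfrak n_1)u\,,\qquad
\nu_2=\langle\mathfrak n_2u+\mathfrak n_1v,u\rangle\,.
\end{equation}
Lemma~\ref{lem.smooth} justifies these definitions. The following known facts enter only in the applications, not in the proof of the main theorem.

\begin{proposition}[\cite{AK20,HPRS16}]\label{prop.band}
For $a\in[-1,0)$, the function $\mu_a$ tends to $+\infty$ at $-\infty$ and to $|a|$ at $+\infty$. Its only critical point $\sigma(a)$ is positive and is a non-degenerate minimum, with value $\beta_a\in(0,|a|)$. If $a>-1$, then $\phi_a=u_{\sigma(a)}$ satisfies $\phi_a'(0)<0$.
\end{proposition}

\subsection{Main results}
Apart from the refinements listed in Remark~\ref{rem.compare}, the four theorems below are due to \cite{FHKR}. The first two are consequences of the reduction at the bottom of the spectrum.

\begin{theorem}[Case $-1<a<0$]\label{thm.a}
Suppose that $k$ is maximal at a single point $s_{\max}$ and that $k''(s_{\max})<0$. Then $C(a)=\frac13(\frac1a-1)\sigma(a)\phi_a(0)\phi_a'(0)$ is positive and, for each fixed $n$,
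\[
\lambda_n(\mathcal P_h^a)=\beta_ah-C(a)k(s_{\max})h^{\frac32}
+\big(n-\tfrac12\big)h^{\frac74}\sqrt{-C(a)\mu_a''(\sigma(a))k''(s_{\max})}+o(h^{\frac74})\,.
\]
\end{theorem}

\begin{theorem}[Case $a=-1$]\label{thm.sym}
Let $C_0=-\frac29\sigma(-1)\phi_{-1}(0)^2<0$ and $\alpha_h=\frac{|\Omega_1|}{2Lh}-\frac{\sigma(-1)}{\sqrt h}$. For each fixed $n$,
\[
\lambda_n(\mathcal P_h^{a})=\beta_{-1}h+h^2\lambda_n\Big(\tfrac12\mu_{-1}''(\sigma(-1))(D_s+\alpha_h)^2+C_0k^2\Big)+o(h^2)\,,
\]
where the operator on the right acts in $L^2(\T)$.
\end{theorem}

To state the reduction, let $S_{\R^2}(1)$ be the class of symbols bounded with all their derivatives, uniformly in $\hbar$. When such a symbol is $2L$-periodic in $s$, its Weyl quantization
\[
\Op(p)f(s)=\frac1{2\pi\hbar}\int_{\R^2}e^{i(s-s')\sigma/\hbar}\,p\Big(\frac{s+s'}2,\sigma\Big)f(s')\,\dd s'\dd\sigma
\]
acts on periodic functions, and we consider it in $L^2(\T)$. Given $\omega\in C_0^\infty(\R;[0,1])$, we set $\mathring\mu_a=\omega\mu_a+1-\omega$ and
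\begin{equation}\label{eq.peff}
\begin{aligned}
p_\hbar(s,\sigma)&=\mathring\mu_a(\sigma)+\hbar k(s)\,\omega(\sigma)\nu_1(\sigma)+\hbar^2k(s)^2\,\omega(\sigma)\nu_2(\sigma)\,,\\
p_\hbar^{\rm eff}(s,\sigma)&=p_\hbar(s,\sigma+\theta)\,.
\end{aligned}
\end{equation}
Here $\theta\in[0,\pi\hbar/L)$ is the residue of the flux term $|\Omega_1|/(2L\hbar)$ modulo $\pi\hbar/L$. Thus $p^{\rm eff}_\hbar\in S_{\R^2}(1)$, and its principal symbol is $\mathring\mu_a$. Here is the main theorem.

\begin{theorem}[Spectral reduction to the edge]\label{thm.main}
There exist a cutoff $\omega$ and constants $C,\hbar_0>0$ such that the following holds for all $a\in[-1,a_0]$ and $\hbar\in(0,\hbar_0]$. The functions $\mathring\mu_a$ and $\mu_a$ agree wherever one of them is at most $E$. The operator $H=\Op(p^{\rm eff}_\hbar)$ is bounded and self-adjoint, and both $H$ and $h^{-1}\mathcal P_h^a$ have discrete spectrum in a fixed neighborhood of $[0,E]$. Finally,
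\[
\big|\lambda_n(\mathcal P_h^a)-h\lambda_n(H)\big|\leq Ch^{\frac52}
\]
for every $n$ such that $\lambda_n(\mathcal P_h^a)\leq Eh$ or $\lambda_n(H)\leq E$.
\end{theorem}

It also gives the number $N(\mathcal P_h^a,Eh)$ of eigenvalues in the window.

\begin{theorem}[Number of edge states]\label{thm.Weyl}
Let $\beta_a<E<|a|$ and write $\{\mu_a\leq E\}=[\sigma_-,\sigma_+]$. Then
\[
N(\mathcal P_h^a,Eh)=\frac{L(\sigma_+-\sigma_-)}{\pi\sqrt h}+\OO(1)\,.
\]
\end{theorem}

\begin{remark}\label{rem.compare}~
\begin{enumerate}[\rm i)]
\item Theorem~\ref{thm.main} contains \cite[Theorem 1.6]{FHKR}, where the remainder is $o(h^2)$. The remainder in Theorem~\ref{thm.Weyl} is also sharper than the one stated there.
\item The second-order symbol in \cite[(7.1)]{FHKR} involves the reduced resolvent of $\mathfrak h$ at the fixed energy $\beta_a$, which suits the bottom of the spectrum. In \eqref{eq.RS} the energy is $\mu_a(\sigma)$, so that one symbol serves the whole window.
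\item In \cite[Lemma 7.3]{FHKR} the sign of $C_0$ is obtained from numerical data. The closed formula above confirms that sign, although it differs from the value computed there.
\item Being variational, our argument does not reach the higher spectral gaps considered in \cite{FLRV}.
\end{enumerate}
\end{remark}

\subsection{Organization}
Section~\ref{sec.flat} contains two lemmas on $\mathfrak h$. The trial space is built in Section~\ref{sec.trial}, and Theorem~\ref{thm.main} is proved in Section~\ref{sec.Ritz}. Section~\ref{sec.appl} derives the other three theorems. No result of \cite{FHKR} is used.

In Sections~\ref{sec.flat}--\ref{sec.Ritz}, constants depend only on $\Gamma$, $a_0$ and $E$. For operators, $\OO(\hbar^m)$ refers to the operator norm, and $\Re T=\frac12(T+T^*)$. We use the intermediate energies
\[
E_j=E+j\eta\quad(1\leq j\leq4)\,,\qquad\eta=\tfrac15(|a_0|-E)\,.
\]

\section{The flat edge model}\label{sec.flat}

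\subsection{Lower bounds on the bands}

\begin{lemma}\label{lem.bands}
For all $a\in[-1,a_0]$ and $\sigma\in\R$, we have $\lambda_2(\mathfrak h_a[\sigma])\geq|a|$. Moreover, there is $S>0$, independent of $a$, such that $\mu_a(\sigma)\geq E_4$ for $|\sigma|\geq S$.
\end{lemma}

\begin{proof}
Let $w$ belong to the form domain, with $w(0)=0$. On each half-line, integration by parts gives
\[
|b_a|\int_{\R_\pm}|w|^2=\Big|2\Re\int_{\R_\pm}\mathfrak p\,w'\overline w\Big|\leq\int_{\R_\pm}|w'|^2+\mathfrak p^2|w|^2\,.
\]
So the form of $\mathfrak h$ is at least $|a|\|w\|^2$ on a subspace of codimension one, which is the first claim. The same bound holds if $w$ is supported in $[1-S,S-1]$ and $|\sigma|\geq S$, because $\mathfrak p^2\geq1$ there. The IMS localization formula, with a partition of unity at scale $S\geq 2$, then yields $\mu_a(\sigma)\geq|a|-CS^{-2}$ for $|\sigma|\geq S$. It remains to take $S$ large.
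\end{proof}

We fix this $S$, and choose in \eqref{eq.peff} any $\omega$ equal to $1$ on $[-S-1,S+1]$. Then $\mathring\mu_a=\mu_a$ on that interval, and both functions are at least $E_4$ outside $[-S,S]$.

\subsection{Dependence on the parameters}
A family $w=(w_\sigma)$ of functions of $t$, also depending on $a$, is called \emph{admissible} if it is \emph{real-valued} and if $(a,\sigma)\mapsto\langle t\rangle^Nw_\sigma\in L^2(\R)$ is smooth on $(-\infty,0)\times\R$ for every $N\geq0$. Here $\langle t\rangle=(1+t^2)^{1/2}$. Such families will only be evaluated for $(a,\sigma)$ in a fixed compact set, which makes our estimates uniform in $a$.

\begin{lemma}\label{lem.smooth}
The families $u$, $v$ and their first two $t$-derivatives are admissible. The functions $\mu_a$, $\nu_1$, $\nu_2$ are smooth in $(a,\sigma)$.
\end{lemma}

\begin{proof}
Consider the real spaces $X_N=\langle t\rangle^{-N}B^2(\R)$ and $Y_N=\langle t\rangle^{-N}L^2(\R)$. Conjugation by $\langle t\rangle^N$ changes $\mathfrak h$ by a first-order operator with bounded coefficients, which is compact from $B^2(\R)$ to $L^2(\R)$. Hence $\mathfrak h-\mu_a:X_N\to Y_N$ is Fredholm of index zero. Its range is $L^2$-orthogonal to $u$ and its kernel lies in $\R u$. It follows that $u\in X_N$ and that the range is exactly $Y_N\cap u^\perp$. Thus
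\begin{equation}\label{eq.iso}
(w,\nu)\mapsto\big((\mathfrak h-\mu_a)w-\nu u,\ \langle w,u\rangle\big)
\end{equation}
is an isomorphism from $X_N\times\R$ onto $Y_N\times\R$.

This map is the differential at $(u,\mu_a)$ of $(w,\nu)\mapsto((\mathfrak h-\nu)w,\frac12\|w\|^2)$, and $\mathfrak h$ is polynomial in $(a,\sigma)$. The implicit function theorem gives a smooth local branch of normalized eigenpairs in $X_N\times\R$. It is the ground state branch, since $\mu_a$ is simple and the eigenvalues are continuous in $(a,\sigma)$. As $N$ is arbitrary, $\mathfrak n_1u$ is admissible. Finally, $(v,\nu_1)$ is the preimage of $(-\mathfrak n_1u,0)$ under \eqref{eq.iso}, so it is smooth in every $X_N\times\R$, and $\nu_2$ is smooth too.
\end{proof}

\section{Trial states along the edge}\label{sec.trial}

Let $\mathcal N=h^{-1}\mathcal P_h^a$, and let $q$ be its quadratic form.

\subsection{Area-preserving tubular coordinates}
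Parametrize $\Gamma$ counterclockwise by $\mathbf c(s)$, with inward unit normal $\mathbf n$, so that $\mathbf c''=k\mathbf n$. For $x=\mathbf c(s)+\rho\,\mathbf n(s)$ near $\Gamma$, we put
\[
\tau=\rho-\tfrac12k(s)\rho^2\,.
\]
For small $\delta$, the pair $(s,\tau)\in\T\times[-\delta,\delta]$ is a system of smooth coordinates near $\Gamma$, in which $\Omega_1$ is given by $\tau>0$. We have $\dd x_1\wedge\dd x_2=(1-k\rho)\,\dd s\wedge\dd\rho=\dd s\wedge\dd\tau$ and $(1-k\rho)^2=1-2k\tau$. The Gram matrix $(g^{ij})$ of $(\nabla s,\nabla\tau)$ is therefore
\[
g^{11}=(1-2k\tau)^{-1},\qquad g^{12}=-\tfrac12k'\rho^2g^{11},\qquad g^{22}=1-2k\tau+\tfrac14k'^2\rho^4g^{11}.
\]
Modulo $\tau^3$ times smooth functions,
\begin{equation}\label{eq.g}
g^{11}\equiv1+2k\tau+4k^2\tau^2\,,\qquad g^{12}\equiv-\tfrac12k'\tau^2\,,\qquad g^{22}\equiv1-2k\tau\,.
\end{equation}
We fix $\delta$ so small that $(g^{ij})\geq(E_3/E_4)\,\mathrm{Id}$ in the tube $|\tau|\leq\delta$.

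Let $\gamma_0=|\Omega_1|/(2L)$. In the tube, the one-forms $\mathbf A\cdot\dd x$ and $(\gamma_0-b_a(\tau)\tau)\,\dd s$ have the same differential. By Stokes' formula they also have the same integral over $\Gamma$, so they differ by a change of gauge. We make this change, rescale unitarily by $\tau=\hbar t$, and conjugate by an integer power of $e^{i\pi s/L}$ to replace $\gamma_0/\hbar$ by $\theta$. Functions supported in the tube are thereby identified isometrically with elements of $L^2(\T\times\R,\dd s\,\dd t)$ supported in $|\hbar t|\leq\delta$. For those in the form domain with support in the open tube,
\begin{equation}\label{eq.q}
q(\psi)=\sum_{i,j}\int g^{ij}(s,\hbar t)\,\Pi_i\psi\,\overline{\Pi_j\psi}\,\dd s\,\dd t\,,\qquad
\Pi_1=\hbar D_s+\theta-b_at\,,\quad\Pi_2=D_t\,.
\end{equation}
Since $b_a(t)t$ is Lipschitz, every $\psi\in H^2(\T\times\R)$ with such a support belongs to the domain of $\mathcal N$, and $\mathcal N\psi=\sum\Pi_ig^{ij}\Pi_j\psi$.

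\subsection{Fourier series}
The functions $e_j=(2L)^{-1/2}e^{i\pi js/L}$, $j\in\Z$, satisfy
\[
(\hbar D_s+\theta)e_j=\sigma_je_j\,,\qquad\sigma_j=\theta+\pi\hbar j/L\,.
\]
We write $f=\sum f_je_j$ for $f\in L^2(\T)$, and $\varphi=\sum\hat\varphi_je^{i\pi js/L}$ for a multiplier $\varphi\in C^\infty(\T;\R)$. The next estimate takes the place of the symbolic calculus.

\begin{lemma}\label{lem.Young}
Let $m\in\{0,1,2\}$, and let $K_{jl}$ be vectors in a Hilbert space such that $\|K_{jl}\|\leq C|\sigma_j-\sigma_l|^m$. Then the operator $f\mapsto\sum_{j,l}\hat\varphi_{j-l}f_l\,e_j\otimes K_{jl}$ is $\OO(\hbar^m)$.
\end{lemma}

\begin{proof}
By Young's inequality, its norm is at most $C(\pi\hbar/L)^m\sum_j|j|^m|\hat\varphi_j|$.
\end{proof}

For a real symbol $g(\sigma)$, let $W(\varphi,g)=\Op(\varphi(s)g(\sigma+\theta))$. The Weyl quantization of $e^{i\xi s}g(\sigma)$ is $e^{i\xi s/2}g(\hbar D_s)e^{i\xi s/2}$, whence
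\begin{equation}\label{eq.W}
\langle W(\varphi,g)e_l,e_j\rangle=\hat\varphi_{j-l}\,g\Big(\frac{\sigma_j+\sigma_l}2\Big)\,.
\end{equation}
By Lemma~\ref{lem.Young} these operators are uniformly bounded, and they are self-adjoint. The same is true of
\begin{equation}\label{eq.H}
H=\mathring\mu_a(\hbar D_s+\theta)+\hbar W(k,\omega\nu_1)+\hbar^2W(k^2,\omega\nu_2)\,.
\end{equation}

We introduce the finite-dimensional spaces
\[
F_0=\operatorname{span}\{e_j:|\sigma_j|\leq S\}\ \subset\ F=\operatorname{span}\{e_j:|\sigma_j|\leq S+1\}
\]
and the orthogonal projection $P$ onto $F$. Let $\Lambda$ be the operator on $F$ given by $\Lambda e_j=\mu_a(\sigma_j)e_j$, and let $W_F(\varphi,g)$ be the operator on $F$ with matrix \eqref{eq.W}. The latter involves $g$ only on $[-S-1,S+1]$, so the compression of $H$ to $F$ is
\begin{equation}\label{eq.HF}
H_F=\Lambda+\hbar W_F(k,\nu_1)+\hbar^2W_F(k^2,\nu_2)\,.
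\end{equation}
An admissible family $w$ defines a map
\[
T_w:F\to L^2(\T\times\R)\,,\qquad T_wf=\sum_jf_j\,e_j(s)\,w_{\sigma_j}(t)\,.
\]
By Parseval's identity, $T_w=\OO(1)$ and $T_u$ is an isometry.

\begin{lemma}\label{lem.T}
Let $w,\tilde w$ be admissible and $g(\sigma)=\langle w_\sigma,\tilde w_\sigma\rangle$. Then
\begin{equation}\label{eq.TT}
T_{\tilde w}^*\varphi T_w=W_F(\varphi,g)+\OO(\hbar)\,,\qquad
\Re(T_{\tilde w}^*\varphi T_w)=W_F(\varphi,g)+\OO(\hbar^2)\,.
\end{equation}
Moreover,
\begin{equation}\label{eq.comm}
\|\varphi T_uf-T_uP(\varphi f)\|\leq C\hbar\|f\|\qquad\text{for }f\in F_0\,.
\end{equation}
\end{lemma}

\begin{proof}
The function $G(\sigma,\sigma')=\langle w_{\sigma'},\tilde w_\sigma\rangle$ is smooth and real. The matrices of $T_{\tilde w}^*\varphi T_w$ and of its adjoint are $\hat\varphi_{j-l}G(\sigma_j,\sigma_l)$ and $\hat\varphi_{j-l}G(\sigma_l,\sigma_j)$. By Taylor's formula, $g(\frac{\sigma+\sigma'}2)$ differs from $G(\sigma,\sigma')$ by $\OO(|\sigma-\sigma'|)$, and from $\frac12(G(\sigma,\sigma')+G(\sigma',\sigma))$ by $\OO(|\sigma-\sigma'|^2)$. Lemma~\ref{lem.Young} gives \eqref{eq.TT}.

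For \eqref{eq.comm}, apply the same lemma with $m=1$ and, for $|\sigma_l|\leq S$,
\[
K_{jl}=u_{\sigma_l}-\mathbf 1_{\{|\sigma_j|\leq S+1\}}u_{\sigma_j}\,.
\]
Its hypothesis holds because $|\sigma_j-\sigma_l|\geq1$ when the indicator vanishes.
\end{proof}

\subsection{The trial space}
Fix a smooth partition $\chi^2+\tilde\chi^2=1$ of the plane, independent of $h$, where $\chi=\chi(\tau)$ is supported in the open tube and equals $1$ near $\Gamma$. The trial space is the range of
\[
J=\chi(\hbar t)\,(T_u+\hbar kT_v):F\to\operatorname{Dom}(\mathcal N)\,.
\]

\begin{proposition}\label{prop.trial}
Let $R=\mathcal NJ-J\Lambda$. For $\hbar$ small enough:
\begin{enumerate}[\rm(a)]
\item $J^*J=\mathrm{Id}+\OO(\hbar^2)$ and $R=\OO(\hbar)$;
\item $\operatorname{dist}(Rf,JF)\leq C\hbar^2\|f\|$ for all $f\in F_0$;
\item $q(\psi)\geq E_2\|\psi\|^2$ for all $\psi\perp JF$ in the form domain.
\end{enumerate}
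In addition,
\begin{equation}\label{eq.M}
\Lambda+\Re(J^*R)=H_F+\OO(\hbar^3)\,.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Expansion of $R$.} Conjugation by $e_j$ turns $\Pi_1$ into $\mathfrak p+\hbar D_s$, with $\sigma=\sigma_j$. By \eqref{eq.g}, it turns $\mathcal N$ into
\[
\mathfrak h+\hbar\big(k\mathfrak n_1+2\mathfrak pD_s\big)+\hbar^2\big(k^2\mathfrak n_2+ik'\mathfrak m+4kt\mathfrak pD_s+D_s^2\big)+\hbar^3\mathfrak r\,,
\]
where $\mathfrak m=\frac12(t^2\mathfrak p\,\partial_t+\partial_t\,t^2\mathfrak p)-2t\mathfrak p$. The remainder $\mathfrak r$ is a polynomial of degree two in $(\sigma,D_s,D_t)$, with coefficients bounded by $C\langle t\rangle^5$ in the tube. Apply this operator to $u+\hbar kv$. Since $D_su=D_sv=0$, equation \eqref{eq.RS} shows that the terms of order at most $\hbar^2$ add up to
\[
\mu_a\,(u+\hbar kv)+\hbar k\nu_1u+\hbar^2k^2y+i\hbar^2k'r\,,
\]
where $y=\mathfrak n_2u+\mathfrak n_1v$ and $r=\mathfrak mu-2\mathfrak pv$ are admissible.

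Now multiply by $f_je_j$, sum over $j$, and insert the cutoff. The function $1-\chi(\hbar t)$ and its $t$-derivatives are $\OO(\hbar^3|t|^3)$. Hence the terms of higher order and the cutoff errors form a finite sum of expressions $\hbar^3\kappa\,T_wf$, with $w$ admissible, $\kappa=\kappa_\hbar(s,t)$ independent of $j$, and $|\kappa|\leq C\langle t\rangle^N$ for a fixed $N$. Since $\langle t\rangle^NT_w=T_{\langle t\rangle^Nw}=\OO(1)$, we obtain
\begin{align}
J&=T_u+\hbar kT_v+\OO(\hbar^3)\,,\label{eq.J}\\
R&=\hbar kT_{\nu_1u}+\hbar^2k^2T_y+i\hbar^2k'T_r+\OO(\hbar^3)\,.\label{eq.R}
\end{align}

\emph{Proof of {\rm(a)} and {\rm(b)}.} As $v_\sigma\perp u_\sigma$, \eqref{eq.TT} gives $T_u^*kT_v=\OO(\hbar)$, and (a) follows from \eqref{eq.J} and \eqref{eq.R}. For $f\in F_0$, let $\tilde f=\nu_1(\hbar D_s+\theta)f\in F_0$. By \eqref{eq.R}, \eqref{eq.comm} and \eqref{eq.J},
\[
Rf=\hbar kT_u\tilde f+\OO(\hbar^2\|f\|)=\hbar JP(k\tilde f)+\OO(\hbar^2\|f\|)\,,
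\]
which is (b).

\emph{Proof of \eqref{eq.M}.} We have
\[
J^*R=\hbar\,T_u^*kT_{\nu_1u}+\hbar^2\big(T_u^*k^2T_y+T_v^*k^2T_{\nu_1u}+iT_u^*k'T_r\big)+\OO(\hbar^3)\,.
\]
By \eqref{eq.TT}, the real part of the first term is $\hbar W_F(k,\nu_1)+\OO(\hbar^3)$. Modulo $\OO(\hbar)$, the three terms in parentheses are $W_F(k^2,\nu_2)$, $0$ and $iW_F(k',\langle r,u\rangle)$. The last one is skew-adjoint, so \eqref{eq.M} follows from \eqref{eq.HF}.

\emph{Proof of {\rm(c)}.} The flat form $\|\Pi_1\cdot\|^2+\|\Pi_2\cdot\|^2$ is the direct sum of the forms of the operators $\mathfrak h_a[\sigma_j]$. By Lemma~\ref{lem.bands}, its spectral subspace below $E_4$ lies in the range of $T_u$. With \eqref{eq.q} and the choice of $\delta$, this gives
\[
q(\chi\psi)\geq E_3\big(\|\chi\psi\|^2-\|T_u^*\chi\psi\|^2\big)\,.
\]
If $J^*\psi=0$, then $T_u^*\chi\psi=-\hbar T_v^*k\chi\psi$ has norm at most $C\hbar\|\psi\|$. The function $\tilde\chi\psi$ is the sum of two pieces supported in $\Omega_1$ and $\Omega_2$, where the field is constant. The lowest Landau level bound thus gives $q(\tilde\chi\psi)\geq|a|\|\tilde\chi\psi\|^2$. By the IMS formula,
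\[
q(\psi)\geq q(\chi\psi)+q(\tilde\chi\psi)-Ch\|\psi\|^2\geq(E_3-C'h)\|\psi\|^2\,.\qedhere
\]
\end{proof}

\section{The Rayleigh--Ritz reduction}\label{sec.Ritz}

Properties (a)--(c) alone determine the eigenvalues in the window. We state this for a general operator, because it will be applied to both $\mathcal N$ and $H$. The objects $F_0$, $F$ and $\Lambda$ are unchanged.

\begin{proposition}\label{prop.Ritz}
Let $\mathcal A\geq0$ be self-adjoint in a Hilbert space, with form $q$. Let $J:F\to\operatorname{Dom}(\mathcal A)$ be linear, and suppose that {\rm(a)--(c)} hold with $R=\mathcal AJ-J\Lambda$. Put $M=\Lambda+\Re(J^*R)$. Then the spectrum of $\mathcal A$ below $E_2$ is discrete and, for $\hbar$ small enough:
\begin{enumerate}[\rm i)]
\item if $n\leq\dim F$, then $\lambda_n(\mathcal A)\leq\lambda_n(M)+C\hbar^3$;
\item if $\lambda_n(\mathcal A)\leq E_1$, then $n\leq\dim F$ and $\lambda_n(M)\leq\lambda_n(\mathcal A)+C\hbar^3$.
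\end{enumerate}
\end{proposition}

\begin{proof}
By (c), $\lambda_{\dim F+1}(\mathcal A)\geq E_2$. This gives the discreteness and the bound on $n$ in ii).

Let $G=J^*J$. The map $U=JG^{-1/2}$ is an isometry from $F$ onto $\mathcal V=JF$. By (a), the Ritz matrix $\tilde M=U^*\mathcal AU$ satisfies
\[
\tilde M=G^{1/2}\Lambda G^{-1/2}+G^{-1/2}J^*RG^{-1/2}=\Lambda+\tfrac12[G,\Lambda]+J^*R+\OO(\hbar^3)\,.
\]
Since $\tilde M$ is self-adjoint and $[G,\Lambda]$ is skew-adjoint, taking real parts yields $\tilde M=M+\OO(\hbar^3)$. The min-max principle now gives i).

Let $z=\lambda_n(\mathcal A)\leq E_1$. For $f\in F$, let $f^\perp$ be its component orthogonal to $F_0$. As $\Lambda$ is diagonal and at least $E_4$ on $F\ominus F_0$,
\[
\eta\|f^\perp\|\leq\|(\Lambda-z)f\|\leq\|(\tilde M-z)f\|+C\hbar\|f\|\,.
\]
We have $\mathcal AUf=J\Lambda G^{-1/2}f+Rf+\OO(\hbar^3\|f\|)$, and the first term belongs to $\mathcal V$. By (a) and (b), the residual $d(f)=\operatorname{dist}(\mathcal AUf,\mathcal V)$ therefore obeys
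\begin{equation}\label{eq.res}
d(f)\leq C\hbar^2\|f\|+C\hbar\|f^\perp\|\leq C'\hbar^2\|f\|+C'\hbar\|(\tilde M-z)f\|\,.
\end{equation}

Let $F_+$ be spanned by the eigenvectors of $\tilde M$ with eigenvalue larger than $z+\hbar^3$. For $f\in F_+$, set $\mathcal E(f)=\langle(\tilde M-z)f,f\rangle$. Then $\hbar^3\|f\|^2\leq\mathcal E(f)$, and $\|(\tilde M-z)f\|^2\leq C\mathcal E(f)$ because $\tilde M=\OO(1)$. Hence \eqref{eq.res} gives $d(f)^2\leq C\hbar\,\mathcal E(f)$. For $\psi\perp\mathcal V$ in the form domain and $\hbar$ small, we deduce
\begin{align*}
q(Uf+\psi)-z\|Uf+\psi\|^2&\geq\mathcal E(f)-2d(f)\|\psi\|+\eta\|\psi\|^2\\
&\geq\tfrac12\mathcal E(f)+\tfrac\eta2\|\psi\|^2\geq\tfrac12\hbar^3\|Uf+\psi\|^2\,.
\end{align*}
The space $UF_+\oplus\mathcal V^\perp$ has codimension $m=\dim F-\dim F_+$, so $\lambda_{m+1}(\mathcal A)>z=\lambda_n(\mathcal A)$. Thus $m\geq n$, which means that $\lambda_n(\tilde M)\leq z+\hbar^3$. This proves ii).
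\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The assertion on $\mathring\mu_a$ was checked after Lemma~\ref{lem.bands}, and $H$ is bounded and self-adjoint by \eqref{eq.H}. By Proposition~\ref{prop.trial}, Proposition~\ref{prop.Ritz} applies to $\mathcal N$, with $M=H_F+\OO(\hbar^3)$.

It also applies to $H$, with $J$ the inclusion of $F$ in $L^2(\T)$ and $M=H_F$. Indeed, \eqref{eq.H} gives $H=\mathring\mu_a(\hbar D_s+\theta)+\OO(\hbar)$. For small $\hbar$ this implies (a), (c) and $H\geq0$, since $\mathring\mu_a$ has a positive lower bound uniform in $a$. Property (b) says that $(\mathrm{Id}-P)W(k,\omega\nu_1)$ is $\OO(\hbar)$ on $F_0$. This follows from Lemma~\ref{lem.Young} with $m=1$, as only entries with $|\sigma_j-\sigma_l|\geq1$ occur.

Both spectra are thus discrete below $E_2$. Suppose that one of $\lambda_n(\mathcal N)$, $\lambda_n(H)$ is at most $E$. By ii), $n\leq\dim F$ and $\lambda_n(H_F)\leq E+C\hbar^3$. By i), both numbers are then at most $E_1$. Applying i) and ii) to each operator, we find
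\begin{equation}\label{eq.final}
\lambda_n(\mathcal N)=\lambda_n(H_F)+\OO(\hbar^3)=\lambda_n(H)+\OO(\hbar^3)\,,
\end{equation}
uniformly in $n$ and $a$. Multiplication by $h$ ends the proof.
\end{proof}

\section{Spectral applications}\label{sec.appl}

From now on $a$ is fixed, and $a_0\geq a$ and $E$ are taken with $\beta_a<E<|a_0|$. Constants may depend on $a$.

\subsection{Weyl estimate}

\begin{proof}[Proof of Theorem~\ref{thm.Weyl}]
By Theorem~\ref{thm.main} and \eqref{eq.H}, $N(\mathcal P_h^a,Eh)$ lies between the two numbers $\#\{j:\mu_a(\sigma_j)\leq E\pm C\hbar\}$. The points $\sigma_j$ have spacing $\pi\hbar/L$ and $\mu_a'(\sigma_\pm)\neq0$, so both numbers equal $L(\sigma_+-\sigma_-)/(\pi\hbar)+\OO(1)$.
\end{proof}

\subsection{The coefficients at the band minimum}

\begin{lemma}\label{lem.const}
If $a>-1$, then $\nu_1(\sigma(a))=-C(a)<0$. If $a=-1$, then $\nu_1$ vanishes identically and $\nu_2(\sigma(-1))=C_0$.
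\end{lemma}

\begin{proof}
As in \cite{BS98,AK20,FHKR}, we use combinations of $u$ and $u'$ with polynomial coefficients. Take $\sigma=\sigma(a)$ and $V=\mathfrak p^2-\beta_a$, so that $u''=Vu$. Since $(u'^2-Vu^2)'=2b_a\mathfrak pu^2$, the Feynman--Hellmann formula reads
\begin{equation}\label{eq.FH}
0=\mu_a'(\sigma)=2\int_\R\mathfrak pu^2\,\dd t=\Big(\frac1a-1\Big)(u'^2-Vu^2)(0)\,.
\end{equation}
We have $\mathfrak n_1u=2u'+t(4\mathfrak p^2-2\beta_a)u$. Differentiation shows that
\[
w=\tfrac t3u+Qu'\,,\qquad Q=b_a^{-2}\big(\tfrac23\mathfrak p^2-\sigma\mathfrak p+\tfrac13\beta_a\big)\,,
\]
solves $(\mathfrak h-\beta_a)w=-\mathfrak n_1u$ on $\R\setminus\{0\}$. On each half-line, $u\,\mathfrak n_1u$ is therefore the derivative of
\[
uw'-u'w=\tfrac13u^2+Q'uu'+Q(Vu^2-u'^2)\,.
\]
With \eqref{eq.FH} and $Q'(0^\pm)=-\sigma/(3b_a(0^\pm))$, integration gives $\nu_1(\sigma)=\frac\sigma3(1-\frac1a)u(0)u'(0)$. For $a>-1$ this is negative by Proposition~\ref{prop.band}.

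Let $a=-1$. Every $u_\sigma$ is even and $\mathfrak n_1$ reverses parity, so $\nu_1\equiv0$. At $\sigma=\sigma(-1)$ we have $u'(0)=0$, hence $\beta_{-1}=\sigma^2$ by \eqref{eq.FH}. The function $w$ is odd and vanishes at $0^\pm$. It thus lies in $B^2(\R)\cap u^\perp$, and $v=w$. For $t>0$ we have $V=t(t-2\sigma)$ and $Q=\frac13t(2t-\sigma)$. Comparing the coefficients of $u^2$, $uu'$ and $u'^2$, one checks that $9(u\,\mathfrak n_2u+v\,\mathfrak n_1u)$ is the derivative of
\begin{multline*}
(9t^5-22\sigma t^4+13\sigma^2t^3-\sigma^3t^2+\sigma)\,u^2\\
+(3t^2-2\sigma t-\sigma^2)\,uu'+(3t^3-2\sigma t^2+\sigma^2t)\,u'^2\,.
\end{multline*}
Consequently $\nu_2(\sigma)=2\int_0^\infty(u\,\mathfrak n_2u+v\,\mathfrak n_1u)\,\dd t=-\frac29\sigma u(0)^2$.
\end{proof}

\subsection{The bottom of the spectrum}

\begin{proof}[Proof of Theorems~\ref{thm.a} and~\ref{thm.sym}]
Fix $n$. Put $\epsilon=\hbar$ if $a>-1$, and $\epsilon=\hbar^2$ if $a=-1$. With $X=\hbar D_s+\theta-\sigma(a)$, consider in $L^2(\T)$ the operator
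\[
K=\beta_a+\tfrac12\mu_a''(\sigma(a))X^2+V_\hbar\,,\qquad V_\hbar=\hbar\nu_1(\sigma(a))k+\hbar^2\nu_2(\sigma(a))k^2\,.
\]
We first check that $h\lambda_n(K)$ has the announced expansion. For $a=-1$ this follows from Lemma~\ref{lem.const}, because $X/\hbar$ is gauge equivalent to $D_s+\alpha_h$. For $a>-1$, use Dirichlet--Neumann bracketing at a point other than $s_{\max}$, and gauge away the constant in $X$ on the resulting interval. Then apply the harmonic approximation \cite{Si,HeSj}: if a smooth potential $V$ has a unique minimum, at an interior point $s_0$ with $V''(s_0)>0$, then
\[
\lambda_n(\varepsilon^2D_s^2+V)=V(s_0)+(2n-1)\varepsilon\sqrt{V''(s_0)/2}+o(\varepsilon)\,.
\]
Here $V=-C(a)k$ and $\varepsilon^2=\frac12\hbar\mu_a''(\sigma(a))$.

By Theorem~\ref{thm.main}, it remains to show that $\lambda_n(H)=\lambda_n(K)+\OO(\epsilon\hbar^{3/4})$. Lemma~\ref{lem.Young} gives $W(\varphi,g)=\varphi\,g(\hbar D_s+\theta)+\OO(\hbar)$. So, for normalized $f\in H^2(\T)$,
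\begin{equation}\label{eq.freeze}
\big\|\big(H-\mathring\mu_a(\hbar D_s+\theta)-V_\hbar\big)f\big\|\leq C\epsilon(\|Xf\|+\hbar)\,.
\end{equation}
The cubic Taylor remainder of $\mathring\mu_a$ at $\sigma(a)$ contributes at most $C\|X^2f\|\|Xf\|$ to the form. Hence $\langle(H-K)f,f\rangle=\OO(\epsilon\hbar^{3/4})$ whenever
\begin{equation}\label{eq.loc}
\|X^2f\|\leq C\epsilon\quad\text{and}\quad\|Xf\|\leq C\hbar^{3/4}\,.
\end{equation}

Let $\mathcal A$ be $K$ or $H_F$. By Proposition~\ref{prop.band}, $\mathcal A=\beta_a+g(X)+\OO(\epsilon)$ for a function $g$ such that $g(X)\geq cX^2$, with $c>0$. Also $\mathcal A\geq\beta_a+\min V_\hbar+\frac c2X^2-C\hbar^2$, where we use \eqref{eq.freeze} in the case of $H_F$. These two facts give the two bounds \eqref{eq.loc} on the span of the first $n$ eigenfunctions of $\mathcal A$, provided that
\begin{equation}\label{eq.apriori}
\lambda_n(\mathcal A)\leq\beta_a+C\epsilon\quad\text{and}\quad\lambda_n(\mathcal A)\leq\beta_a+\min V_\hbar+C\hbar^{3/2}\,.
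\end{equation}
The first part of the proof gives \eqref{eq.apriori} for $K$. By the min-max principle, $\lambda_n(H)\leq\lambda_n(K)+C\epsilon\hbar^{3/4}$. In view of \eqref{eq.final}, the bounds \eqref{eq.apriori} then hold for $H_F$ as well. Using its eigenfunctions as trial states for $K$, we get $\lambda_n(K)\leq\lambda_n(H_F)+C\epsilon\hbar^{3/4}$, and \eqref{eq.final} concludes the proof.
\end{proof}

\end{document}
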